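# A short proof of strong existence and higher differentiability for fractional SDEs with bounded drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Baños, Nilssen and Proske on SDEs with singular drift and additive fractional noise. It covers strong existence, uniqueness, Malliavin differentiability and higher-order differentiability in the initial point. The core is a Gronwall lemma in which the coefficient is controlled only through its conditional means. It is proved by differentiating a $p$-th power and summing a geometric series. The proof needs no integrability of the drift, and the conditions on the Hurst parameter do not depend on the dimension.

## 1. The result

Fix $T>0$, $d\ge1$ and $0<H<\frac12$. Let $W$ be a $d$-dimensional Brownian motion with respect to a complete filtration $(\mathcal F_t)$. Let $B_t=\int_0^tK(t,\theta)\,dW_\theta$ be the associated continuous fractional Brownian motion, where

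$$K(t,\theta)=c_H\Big[\big(\tfrac\theta t\big)^{\frac12-H}(t-\theta)^{H-\frac12}+\big(\tfrac12-H\big)\theta^{\frac12-H}\int_\theta^tu^{H-\frac32}(u-\theta)^{H-\frac12}\,du\Big]$$

for $0<\theta<t$, and $K=0$ otherwise. Every fractional Brownian motion with $H<\frac12$ has this form [N, §5.1.3].

Let $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ be Borel with $|b|\le M$. For $\tau\in[0,T)$ and $x\in\mathbb R^d$ consider

$$X_t=x+\int_\tau^tb(r,X_r)\,dr+B_t-B_\tau,\qquad t\in\mathbb T:=[\tau,T].\tag{1}$$

A *solution* is a continuous $(\mathcal F_t)$-adapted process satisfying (1). It is *strong* if it is adapted to the completed filtration of $B$. We call $b$ *smooth* if it is $C^\infty$ in space and each spatial derivative is bounded on $[0,T]\times\mathbb R^d$.

**Theorem.** *Let $b$ be Borel, $|b|\le M$, and $0<H<\frac12$.*

**(a)** *Equation (1) has a strong solution $X^{\tau,x}$, and every solution is indistinguishable from it.*

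**(b)** *Let $k\ge1$ be an integer with $H<\frac1{2k}$. For all $\tau\le t$, the map $x\mapsto X_t^{\tau,x}$ has a continuous version. This version belongs to $L^p(\Omega;W^{k,p}(U))$ for every $p\in[1,\infty)$ and every bounded open $U\subset\mathbb R^d$. If $b$ is smooth, then*

$$\sup_{\tau\le t,\ x\in\mathbb R^d}E|\partial_x^\alpha X_t^{\tau,x}|^p\le C(d,H,T,M,k,p),\qquad 1\le|\alpha|\le k.\tag{2}$$

**(c)** *For all $t$ and $x$, $X_t^{0,x}$ is Malliavin differentiable with respect to $W$: its components belong to $\mathbb D^{1,2}$.*

### Relation to the original theorem

Baños, Nilssen and Proske [BNP] assume that $b$ is bounded and also lies in $L^1(\mathbb R^d;L^\infty[0,T])$.

- For $H<\frac1{2(d+2)}$ they prove (a) and (c) (their Theorem 4.1).
- For $H<\frac1{2(d-1+2k)}$ they prove (2), with a constant depending also on the $L^1$ norm, and $X_t^{0,\cdot}\in\bigcap_{p>1}L^2(\Omega;W^{k,p}(U))$ (their Theorems 5.1 and 5.2).

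The theorem above contains all three results. By Sobolev embedding, (b) also shows that $x\mapsto X_t^{\tau,x}$ is almost surely $C^k$ when $H<\frac1{2(k+1)}$. This includes their whole range $H<\frac1{2(d-1+2k)}$.

### Previous results and proofs

For $d=1$, part (a) goes back to Nualart and Ouknine [NO]. The proof in [BNP] uses Girsanov's theorem, estimates of iterated integrals of all orders, and a Malliavin compactness criterion.

Catellier and Gubinelli [CG] proved well-posedness for drifts of Besov–Hölder regularity greater than $1-\frac1{2H}$, using nonlinear Young integration. Galeati and Gubinelli [GGu] developed that method to obtain flows of higher regularity.

The shortest proofs I know rest on Lê's stochastic sewing lemma, which is derived from the Burkholder–Davis–Gundy inequality. Lê [L] used it to prove strong well-posedness for $L^q_tL^p_x$ drifts, and Butkovsky [Bu] gives a streamlined account of the uniqueness argument. Galeati and Gerencsér [GGe] obtained (a), (c) and a $C^1$ flow with all moments, for a class of drifts much larger than ours. They estimate $\int\nabla b(r,X_r)\,dr$ by stochastic sewing, solve the linearised equation as a Young equation, and use exponential moments to integrate the resulting pathwise bound. Recently Butkovsky, Lê and Matsuda [BLM] treated a wider range of integrable drifts, combining stochastic sewing with rough paths and a John–Nirenberg inequality.

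### What is new

The contribution is the proof. All the tools just listed are replaced by Lemma 2 below, whose proof uses only the chain rule, Hölder's inequality and one telescoping sum. That single lemma drives existence, uniqueness, the derivatives of every order and the Malliavin derivative. There is no sewing lemma, martingale inequality, change of measure, Young integral or exponential moment.

Parts (a), (c) and the case $k=1$ of (b) are known. For $k\ge2$ I have not seen (2) stated under the condition $H<\frac1{2k}$, although it is the threshold one would expect from [GGe]. Distributional drifts and path-by-path uniqueness are not part of the theorem of [BNP] and are not treated here.

Several ingredients are borrowed. Freezing the drift and then smoothing with fresh noise is the idea of Fournier–Printems [FP] and Romito [Ro], and is standard in the sewing literature. The linearisation in Section 3 is the one used in [L]. Closing estimates directly in moment norms is also done in [Bu, BLM]. Lemma 2 could itself be deduced from the stochastic sewing lemma. Its direct proof is in the spirit of the moment inequalities for dependent sums of Dedecker–Doukhan [DD] and Rio [Ri]. No result from these papers is used.

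### Notation

Write $E_s=E[\,\cdot\mid\mathcal F_s]$, $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and $\|f\|_\infty=\sup|f|$. Constants $c,C$ depend only on $d,H,T,M,k,p$ and, in Lemma 2 and Corollary 3, on the parameters $\kappa,\varepsilon$. They never depend on $\tau$, $x$ or derivatives of the drift.

For a process $Z$ and an interval $I=[a,a']\subset\mathbb T$, put

$$[Z]_{p,I}=\sup_{s<t\text{ in }I}\frac{\|Z_t-Z_s\|_p}{(t-s)^{1/2}},\qquad \|Z\|_{p,I}=\|Z_a\|_p+[Z]_{p,I}.$$

The triangle and Hölder inequalities give

$$\sup_{t\in I}\|Z_t\|_p\le C\|Z\|_{p,I},\qquad \|ZZ'\|_{p,I}\le C\|Z\|_{2p,I}\|Z'\|_{2p,I}.\tag{3}$$

Given $s<r$, we will twice use the points $r_n=r-h_n$, where $h_n=2^{-n}(r-s)$. They satisfy

$$r_0=s,\qquad r_n\uparrow r,\qquad r_n-r_{n-1}=r-r_n=h_n.\tag{4}$$

## 2. Two lemmas

The first term of $K$ is at least $c(r-\theta)^{H-1/2}$ at $(r,\theta)$ when $r/2\le\theta<r$, and the second term is nonnegative. Hence, for $0\le u<r$,

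$$\sigma^2:=\int_u^rK(r,\theta)^2\,d\theta\ge c\int_{(u+r)/2}^r(r-\theta)^{2H-1}\,d\theta\ge c(r-u)^{2H}.$$

The variable $B_r-E_uB_r=\int_u^rK(r,\theta)\,dW_\theta$ is independent of $\mathcal F_u$ and has law $N(0,\sigma^2\mathrm{Id})$. By scaling, its density $g_{u,r}$ satisfies

$$\|\partial^\alpha g_{u,r}\|_{L^1(\mathbb R^d)}\le C_\alpha(r-u)^{-|\alpha|H},\qquad \|g_{u,r}\|_\infty\le C(r-u)^{-dH}.\tag{5}$$

Call an adapted process $(X_t)_{t\in\mathbb T}$ *admissible* if $Y=X-B$ has $M$-Lipschitz paths. Solutions of (1), for any drift bounded by $M$, are admissible. So are convex combinations of admissible processes.

**Lemma 1 (conditional means).** *Let $X=B+Y$ be admissible, $f\in C_b^\infty(\mathbb R^d)$, and $j=|\alpha|<\frac1{2H}$. For $s<r$ in $\mathbb T$, almost surely,*

$$\big|E_s[\partial^\alpha f(X_r)-\partial^\alpha f(B_r+Y_s)]\big|\le C\|f\|_\infty(r-s)^{1-(j+1)H},\tag{6}$$

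$$|E_s\,\partial^\alpha f(X_r)|\le C\|f\|_\infty(r-s)^{-jH}.\tag{7}$$

*Proof.* For $u<r$ put $\varphi_u(y)=(f*\partial^\alpha g_{u,r})(E_uB_r+y)$. Then $E_u\,\partial^\alpha f(B_r+\xi)=\varphi_u(\xi)$ for every $\mathcal F_u$-measurable $\xi$. By (5),

$$|\varphi_u|\le C\|f\|_\infty(r-u)^{-jH},\qquad|\nabla\varphi_u|\le C\|f\|_\infty(r-u)^{-(j+1)H}.$$

With the points (4),

$$\partial^\alpha f(X_r)-\partial^\alpha f(B_r+Y_s)=\sum_{n\ge1}\big[\partial^\alpha f(B_r+Y_{r_n})-\partial^\alpha f(B_r+Y_{r_{n-1}})\big],$$

and the series converges uniformly in $\omega$. Given $\mathcal F_{r_n}$, the $n$-th term has conditional mean $\varphi_{r_n}(Y_{r_n})-\varphi_{r_n}(Y_{r_{n-1}})$. This has absolute value at most $C\|f\|_\infty h_n^{-(j+1)H}Mh_n$. Since $(j+1)H<1$, summing gives (6). Adding the bound on $\varphi_s(Y_s)$ gives (7). ∎

Let $\kappa,\varepsilon>0$. We now consider bounded, progressively measurable processes $F$ such that

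$$|E_sF_r|\le\kappa(r-s)^{\varepsilon-\frac12}\quad\text{a.s., for all }s<r\text{ in }\mathbb T.\tag{$*$}$$

If $b$ is smooth, $X$ is admissible and $|\alpha|H<\frac12$, then (7) shows that $F_r=\partial^\alpha b(r,X_r)$ satisfies $(*)$ with $\kappa=C$ and $\varepsilon=\frac12-|\alpha|H$. The constants in the next two statements do **not** depend on $\sup|F|$.

**Lemma 2 (key estimate).** *Let $p\ge2$ be an even integer and $I\subset\mathbb T$ a closed interval. Let $F$ be real, bounded and progressively measurable, and satisfy $(*)$. Let $Z$ be real, continuous and adapted, with $\|Z\|_{p,\mathbb T}<\infty$. Then $A_t=\int_\tau^tF_rZ_r\,dr$ satisfies*

$$[A]_{p,I}\le C|I|^\varepsilon\|Z\|_{p,I}.$$

*Proof.* The number $N=[A]_{p,I}$ is finite because $F$ is bounded. Fix $s<t$ in $I$. For $u\in[s,t]$ put

$$S_u=A_u-A_s,\qquad V_u=S_u^{p-1}Z_u.$$

The paths of $S$ are Lipschitz, so the chain rule gives

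$$E\,S_t^p=p\int_s^tE[F_rV_r]\,dr.\tag{8}$$

For $s\le u\le v\le t$,

$$|V_v-V_u|\le(p-1)(|S_u|+|S_v|)^{p-2}\,|S_v-S_u|\,|Z_v|+|S_u|^{p-1}|Z_v-Z_u|.$$

Both $\|S_u\|_p$ and $\|S_v\|_p$ are at most $N(t-s)^{1/2}$, and $\|S_v-S_u\|_p\le N(v-u)^{1/2}$. Hölder's inequality and (3) therefore give

$$E|V_v-V_u|\le L(v-u)^{1/2},\qquad L=CN^{p-1}(t-s)^{\frac p2-1}\|Z\|_{p,I}.$$

Fix $r\in(s,t]$ and take the points (4). Since $V_s=0$, we have $V_r=\sum_{n\ge1}(V_{r_n}-V_{r_{n-1}})$ in $L^1$. The $n$-th term is $\mathcal F_{r_n}$-measurable, so $(*)$ yields

$$|E[F_rV_r]|\le\sum_{n\ge1}E\big[\,|E_{r_n}F_r|\,|V_{r_n}-V_{r_{n-1}}|\,\big]\le\sum_{n\ge1}\kappa h_n^{\varepsilon-\frac12}\,Lh_n^{\frac12}\le CL|I|^\varepsilon.$$

Inserting this in (8), we get

$$\|A_t-A_s\|_p^p\le CN^{p-1}(t-s)^{p/2}\,|I|^\varepsilon\|Z\|_{p,I}.$$

Divide by $(t-s)^{p/2}$ and take the supremum over $s<t$. This gives $N^p\le CN^{p-1}|I|^\varepsilon\|Z\|_{p,I}$, which proves the lemma. ∎

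**Corollary 3 (Gronwall).** *Let $p\ge2$ be even. Let $F$ be a bounded, progressively measurable $d\times d$ matrix process whose entries satisfy $(*)$. Let $Z,R$ be continuous adapted $\mathbb R^d$-valued processes with $\|Z\|_{p,\mathbb T}<\infty$ and*

$$Z_t=R_t+\int_\tau^tF_rZ_r\,dr,\qquad t\in\mathbb T.$$

*Then $\|Z\|_{p,\mathbb T}\le C\|R\|_{p,\mathbb T}$.*

*Proof.* Apply Lemma 2 entry by entry. There is $\delta\in(0,1]$, depending only on $d,T,p,\kappa,\varepsilon$, such that every $I=[a,a']\subset\mathbb T$ of length at most $\delta$ satisfies

$$[Z]_{p,I}\le[R]_{p,\mathbb T}+\tfrac12\big(\|Z_a\|_p+[Z]_{p,I}\big).$$

Hence $[Z]_{p,I}\le\|Z_a\|_p+2[R]_{p,\mathbb T}$ and $\|Z_{a'}\|_p\le2\|Z_a\|_p+2[R]_{p,\mathbb T}$. Start from $Z_\tau=R_\tau$, iterate over at most $\lceil T/\delta\rceil$ consecutive intervals, and add their seminorms. ∎

## 3. Existence and uniqueness: proof of (a)

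For a smooth drift, (1) is, for each $\omega$, an ordinary differential equation for $X-B$ with a Lipschitz vector field. Picard iteration gives a unique solution, and it is strong.

Let $b_n(t,\cdot)=b(t,\cdot)*\rho_n$, where $(\rho_n)$ is a standard sequence of mollifiers. Each $b_n$ is smooth and bounded by $M$, and $b_n\to b$ in $L^2$ on bounded subsets of $[0,T]\times\mathbb R^d$. Let $X^n$ solve (1) with drift $b_n$.

**Step 1: the mollification error.** Put

$$\eta_n^2=\sup_X\,E\int_\tau^T|b-b_n|^2(r,X_r)\,dr,$$

the supremum being over admissible $X$ with $X_\tau=x$. We claim that $\eta_n\to0$.

Let $h,\ell>0$ and $r\in[\tau+h,T]$. By (6) with $\alpha=0$,

$$|Ef(X_r)-Ef(B_r+Y_{r-h})|\le C\|f\|_\infty h^{1-H}$$

for $f\in C_b^\infty$. This bounds the total variation distance between the two laws, so it holds for every bounded Borel $f$. By (5), $B_r+Y_{r-h}$ has a density bounded by $Ch^{-dH}$. Also $P(|X_r-x|>\ell)\le C/\ell$, because $|X_r-x|\le MT+|B_r-B_\tau|$.

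Take $f(y)=|b-b_n|^2(r,y)\mathbf 1_{\{|y-x|\le\ell\}}$ and integrate in $r$. The times $r<\tau+h$ contribute at most $4M^2h$, so

$$\eta_n^2\le C\big(h+h^{1-H}+\ell^{-1}\big)+Ch^{-dH}\int_0^T\!\!\int_{|y-x|\le\ell}|b-b_n|^2(r,y)\,dy\,dr.$$

Letting $n\to\infty$, and then $h\to0$ and $\ell\to\infty$, proves the claim.

**Step 2: stability.** Let $X$ be any solution of (1) with a Borel drift $\tilde b$ bounded by $M$. Then $Z=X-X^n$ satisfies $Z_t=R_t+\int_\tau^tF_rZ_r\,dr$, where

$$R_t=\int_\tau^t(\tilde b-b_n)(r,X_r)\,dr,\qquad F_r=\int_0^1\nabla b_n\big(r,\lambda X_r+(1-\lambda)X_r^n\big)\,d\lambda.$$

Each process $\lambda X+(1-\lambda)X^n$ is admissible. By (7), $F$ satisfies $(*)$ with $\varepsilon=\frac12-H$ and with $\kappa$ independent of $n$. The process $Z$ starts at $0$ and is $2M$-Lipschitz, so $\|Z\|_{2,\mathbb T}<\infty$. Corollary 3 and the Cauchy–Schwarz inequality in time give

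$$\sup_t\|X_t-X_t^n\|_2\le C[R]_{2,\mathbb T}\le C\Big(E\int_\tau^T|\tilde b-b_n|^2(r,X_r)\,dr\Big)^{1/2}.\tag{9}$$

**Step 3: uniqueness.** Take $\tilde b=b$ in (9). Every solution $X$ of (1) satisfies

$$\sup_t\|X_t-X_t^n\|_2\le C\eta_n\longrightarrow0.\tag{10}$$

Any two solutions therefore agree almost surely at each time, and by continuity they are indistinguishable. Uniqueness in law also follows, since each $X^n$ is a fixed measurable function of $B$.

**Step 4: existence.** Take $\tilde b=b_m$ in (9) to get $\sup_t\|X_t^m-X_t^n\|_2\le C(\eta_m+\eta_n)$. The paths of $X^m-X^n$ are $2M$-Lipschitz. Comparing with $q$ equally spaced times gives

$$\Big\|\sup_t|X_t^m-X_t^n|\Big\|_2\le\frac{2MT}q+Cq(\eta_m+\eta_n)\qquad\text{for every integer }q\ge1.$$

Thus $X^n-B$ is Cauchy in $L^2(\Omega;C(\mathbb T))$. Write its limit as $X-B$. Then $X$ is admissible, starts at $x$, and is adapted to the completed filtration of $B$. In the norm of $L^2(\Omega\times\mathbb T)$,

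$$\|b_n(\cdot,X^n)-b(\cdot,X)\|\le(\eta_n+\eta_m)+\|b_m(\cdot,X^n)-b_m(\cdot,X)\|+\eta_m.$$

Let $n\to\infty$, using that $b_m$ is Lipschitz in space, and then let $m\to\infty$. The left side tends to $0$. We may therefore pass to the limit in the equation for $X^n$, and $X$ solves (1). ∎

Changing $b$ on a Lebesgue-null set does not change $X^n$. So the solution does not depend on which bounded representative of $b\in L^\infty$ is chosen.

## 4. Derivatives in the initial point: proof of (b)

It suffices to treat even $p$.

**Smooth drift.** By classical ODE theory, $X=X^{\tau,x}$ is $C^\infty$ in $x$. For $|\alpha|\ge1$, the process $Z^\alpha=\partial_x^\alpha X$ is adapted, bounded and Lipschitz in time, with deterministic constants that depend on the derivatives of $b$. We use these constants only to know that $\|Z^\alpha\|_{p,\mathbb T}<\infty$. Differentiating (1) gives

$$Z_t^\alpha=R_t^\alpha+\int_\tau^t\nabla b(r,X_r)Z_r^\alpha\,dr.$$

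If $|\alpha|=1$, then $R^\alpha$ is a constant unit vector. If $|\alpha|\ge2$, the chain and product rules show that $R_t^\alpha$ is a finite sum of terms

$$\int_\tau^t\partial^\beta b(r,X_r)\,P_r\,dr,\qquad2\le|\beta|\le|\alpha|.\tag{11}$$

Here $P$ is a product of $|\beta|$ components of processes $Z^\gamma$ with $1\le|\gamma|<|\alpha|$. The number of terms depends only on $\alpha$ and $d$.

We show by induction on $|\alpha|\le k$ that $\|Z^\alpha\|_{p,\mathbb T}\le C$ for every even $p$. By (7) and Corollary 3, it is enough to bound $\|R^\alpha\|_{p,\mathbb T}$. This is trivial for $|\alpha|=1$.

For $|\alpha|\ge2$, consider a term (11). The induction hypothesis and (3) give $\|P\|_{p,\mathbb T}\le C$. By (7), $\partial^\beta b(r,X_r)$ satisfies $(*)$ with

$$\varepsilon=\tfrac12-|\beta|H\ge\tfrac12-kH>0.$$

Lemma 2 then bounds the norm of (11) by $C$. This completes the induction and proves (2).

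**General drift.** Fix $\tau\le t$, and write $X_t^{n,x}$ for the approximations of Section 3. By (2), $\|X_t^{n,x}-X_t^{n,y}\|_p\le C|x-y|$. By (10) and Fatou's lemma, the same bound holds for $X_t^{\tau,x}-X_t^{\tau,y}$. Kolmogorov's criterion with $p>d$ gives a version that is continuous in $x$.

Since $|X_t^{n,x}-X_t^{\tau,x}|\le2MT$, (10) and dominated convergence give $X_t^{n,\cdot}\to X_t^{\tau,\cdot}$ in $L^2(\Omega\times U)$. By (2) and the bound $|X_t^{n,x}|\le|x|+MT+|B_t-B_\tau|$, this sequence is bounded in the reflexive space $L^p(\Omega;W^{k,p}(U))$. A subsequence converges weakly in that space, and its limit must be $X_t^{\tau,\cdot}$. ∎

## 5. The Malliavin derivative: proof of (c)

We use two textbook facts [N, Proposition 1.2.3 and Lemma 1.2.3].

- *Chain rule.* If $G$ has components in $\mathbb D^{1,2}$ and $f$ is $C^1$ with bounded gradient, then $f(G)\in\mathbb D^{1,2}$ and $Df(G)=\nabla f(G)DG$.
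- *Closure.* If $G_n\in\mathbb D^{1,2}$, $G_n\to G$ in $L^2$, and $\sup_nE\int_0^T|D_\theta G_n|^2d\theta<\infty$, then $G\in\mathbb D^{1,2}$ and $DG_n\to DG$ weakly.

Let $\tau=0$. By (10) and closure, it suffices to prove, for smooth $b$, that

$$E\int_0^T|D_\theta X_t|^2\,d\theta\le C.\tag{12}$$

Put $F_r=\nabla b(r,X_r)$. We have $DB_t=K(t,\cdot)\mathrm{Id}$ and $\int_0^tK(t,\theta)^2d\theta=t^{2H}$. By the chain rule and induction, the Picard iterates for (1) have Malliavin derivatives whose $L^2[0,T]$ norms are at most $\sqrt d\,T^He^{t\|\nabla b\|_\infty}$ at time $t$. By closure $X_t\in\mathbb D^{1,2}$. Applying $D$ to (1) gives the linear equation

$$DX_t=K(t,\cdot)\mathrm{Id}+\int_0^tF_r\,DX_r\,dr\tag{13}$$

in $L^2([0,T];\mathbb R^{d\times d})$.

Let $J_{r,t}=\mathrm{Id}+\int_r^tF_uJ_{r,u}\,du$ be the fundamental matrix. It satisfies $\partial_rJ_{r,t}=-J_{r,t}F_r$ for almost every $r$, and $J_{\theta,t}=J_{r,t}J_{\theta,r}$ for $\theta\le r\le t$. Corollary 3, applied to each column on $[r,T]$, gives $\|J_{r,t}-\mathrm{Id}\|_4\le C(t-r)^{1/2}$. Hence

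$$\|J_{\theta,t}\|_2\le C,\qquad\|J_{r,t}-J_{\theta,t}\|_2\le\|J_{r,t}\|_4\,\|\mathrm{Id}-J_{\theta,r}\|_4\le C(r-\theta)^{1/2}.\tag{14}$$

Solve (13) by variation of constants and integrate by parts in $r$. We find $D_\theta X_t=0$ for $\theta>t$ and, for almost every $\theta\in(0,t)$,

$$\begin{aligned}D_\theta X_t&=K(t,\theta)\mathrm{Id}+\int_\theta^tJ_{r,t}F_r\,K(r,\theta)\,dr\\&=K(t,\theta)J_{\theta,t}+\int_\theta^t(J_{r,t}-J_{\theta,t})\,\partial_rK(r,\theta)\,dr.\end{aligned}$$

There is no boundary term at $r=\theta$, because $r\mapsto J_{r,t}$ is Lipschitz and $K(r,\theta)=O((r-\theta)^{H-1/2})$. Differentiating the formula for $K$ gives

$$|\partial_rK(r,\theta)|=c_H\big(\tfrac12-H\big)\big(\tfrac\theta r\big)^{\frac12-H}(r-\theta)^{H-\frac32}\le C(r-\theta)^{H-\frac32}.$$

Together with (14), this yields

$$\|D_\theta X_t\|_2\le CK(t,\theta)+C\int_\theta^t(r-\theta)^{H-1}\,dr\le C\big(K(t,\theta)+1\big).$$

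Squaring and integrating in $\theta$ proves (12), and completes the proof of the theorem. ∎

## References

[BNP] D. Baños, T. Nilssen, F. Proske, *Strong existence and higher order Fréchet differentiability of stochastic flows of fractional Brownian motion driven SDEs with singular drift*, J. Dynam. Differential Equations 32 (2020); arXiv:1511.02717.

[Bu] O. Butkovsky, *Lectures on stochastic sewing with applications*, arXiv:2510.12165.

[BLM] O. Butkovsky, K. Lê, T. Matsuda, *Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts*, arXiv:2611.16344.

[CG] R. Catellier, M. Gubinelli, *Averaging along irregular curves and regularisation of ODEs*, Stochastic Process. Appl. 126 (2016).

[DD] J. Dedecker, P. Doukhan, *A new covariance inequality and applications*, Stochastic Process. Appl. 106 (2003).

[FP] N. Fournier, J. Printems, *Absolute continuity for some one-dimensional processes*, Bernoulli 16 (2010).

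[GGe] L. Galeati, M. Gerencsér, *Solution theory of fractional SDEs in complete subcritical regimes*, arXiv:2207.03475.

[GGu] L. Galeati, M. Gubinelli, *Noiseless regularisation by noise*, Rev. Mat. Iberoam. 38 (2022), 433–502.

[L] K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020); arXiv:1810.10500.

[N] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[NO] D. Nualart, Y. Ouknine, *Regularization of differential equations by fractional noise*, Stochastic Process. Appl. 102 (2002).

[Ri] E. Rio, *Moment inequalities for sums of dependent random variables under projective conditions*, J. Theoret. Probab. 22 (2009), 146–163.

[Ro] M. Romito, *A simple method for the existence of a density for stochastic evolutions with rough coefficients*, Electron. J. Probab. 23 (2018).
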